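# AF embeddings of higher-rank graph algebras from Bott periodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark, an Huef and Sims characterised the cofinal $k$-graphs whose $C^*$-algebras are quasidiagonal, and showed that for $k=2$ these algebras are AF-embeddable. We give a direct proof that constructs an AF embedding for every $k$. It uses neither the Tikuisis–White–Winter theorem nor any earlier AF-embedding theorem, and it needs no $KK$-theory. Cuntz–Krieger families are the fixed points of an action of $\mathbb N^k$ on a product of unitary groups. Bott periodicity and an averaging argument turn a fixed point over a $\mathrm{II}_1$ factor into one over an AF algebra.

## 1. Introduction

**Theorem.** *Let $k\ge1$, and let $\Lambda$ be a row-finite cofinal $k$-graph with no sources and with coordinate matrices $A_1,\dots,A_k$. The following are equivalent.*

- (a) *$C^*(\Lambda)$ is quasidiagonal.*
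- (b) *$C^*(\Lambda)$ is stably finite.*
- (c) $\big(\sum_{i=1}^k\operatorname{im}(1-A_i^t)\big)\cap\mathbb N\Lambda^0=\{0\}$.
- (d) *$\Lambda$ has a faithful graph trace.*
- (e) *$C^*(\Lambda)$ embeds in an AF algebra.*

### Previous results

Clark, an Huef and Sims [CHS, Theorem 1.1] proved that (a)–(d) are equivalent, and that they are equivalent to (e) when $k=2$. For (d)⇒(a) they invoke the quasidiagonality theorem of Tikuisis, White and Winter [TWW], for which Schafhauser later gave a shorter proof by extension theory [S1]. For (e) they use a case analysis and Brown's embedding theorem for crossed products of AF algebras by $\mathbb Z$ [Br].

Schafhauser's AF-embedding theorem [S2, Theorem A], applied to a full corner of $C^*(\Lambda)$, gives (d)⇒(e) for all $k$. This is the most direct earlier route that I know. The proof in [S2] uses the quasidiagonality theorem, Connes' theorem on injective factors, the universal coefficient theorem (UCT), the Elliott–Kucerovsky absorption theorem and the Dadarlat–Eilers stable uniqueness theorem. See the recent survey [S3].

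Lin [Li] had earlier proved a closely related embedding theorem for crossed products of unital AH algebras by $\mathbb Z^k$. His proof is an induction on $k$ using uniqueness theorems and homotopy lemmas from classification theory. He remarks that it is not clear how to formulate a higher-dimensional version of Berg's technique.

### What is new

The statement is known. The contribution is the proof of (d)⇒(e) in Sections 3–6, which uses none of the results just listed. One construction gives both quasidiagonality and AF-embeddability, in all ranks. It does not use nuclearity or a crossed-product description of $C^*(\Lambda)$.

The construction has four steps.

1. Dropping multiplicativity from the Cuntz–Krieger relations leaves a product $X$ of unitary groups. The Cuntz–Krieger families are the fixed points of an action of $\mathbb N^k$ on $X$ (Section 3).
2. A graph trace gives a fixed point over an algebra built from a $\mathrm{II}_1$ factor. By Bott periodicity, $X$ has the same weak homotopy type over a suitable AF subalgebra (Section 4).
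3. Filling in a cube face by face gives almost fixed points over an AF algebra. This is a $k$-dimensional form of Berg's technique (Section 5).
4. Averaging conjugates the generators of these almost fixed points into convergent sequences (Section 6).

Several ideas are borrowed. Spreading an error along a long cycle and then passing to a limit goes back to Berg [Be] and Pimsner–Voiculescu [PV]. Target algebras with $K_0\subset\mathbb R$ appear in [PV, Li, S2]. Obstruction theory over a classifying space is used for group actions in [IM]. The effect of a UHF tensor factor on homotopy groups of unitaries is familiar from nonstable $K$-theory [Th].

### Standard facts used

Besides elementary operator algebra theory, the Hahn–Banach theorem and the homotopy sequence of a fibration, we use the following.

**(F1)** AF-embeddable algebras are quasidiagonal, and quasidiagonal algebras are stably finite [BO, §7.1].

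**(F2)** The vertex projections of $C^*(\Lambda)$ are nonzero. A homomorphism from $C^*(\Lambda)$ is injective if it kills no vertex projection and intertwines the gauge action with an action of $\mathbb T^k$ [KP, Proposition 2.11 and Theorem 3.4].

**(F3)** An ergodic measure-preserving countable Borel equivalence relation on a standard, nonatomic, infinite, $\sigma$-finite measure space defines a $\mathrm{II}_\infty$ factor. Partial Borel bijections within the relation give partial isometries, compatibly with composition and inversion. The identity map of a set gives its indicator function, whose trace is the measure of the set [FM].

**(F4)** For a unital $C^*$-algebra $P$ there is a natural isomorphism $\varinjlim_m\pi_j\,U(M_m(P))\cong K_{j+1}(P)$, with the index of $K$ read modulo $2$. This is Bott periodicity [Bl1, §§8–9].

**(F5)** Every countable subgroup $R\subset\mathbb R$ containing $1$, with its usual order and order unit $1$, is the ordered $K_0$-group of a unital AF algebra. A positive unital map from $K_0$ of a unital AF algebra to $K_0$ of a unital $C^*$-algebra with cancellation of projections is induced by a unital homomorphism [RLL, Chapter 7].

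## 2. Definitions and the elementary implications

A *$k$-graph* is a nonempty countable category $\Lambda$ with a functor $d:\Lambda\to\mathbb N^k$ such that each $\lambda$ of degree $m+n$ factors uniquely as $\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. Write $\Lambda^n=d^{-1}(n)$, and write $r,s$ for range and source. The vertices are the elements of $\Lambda^0$. Throughout, $\Lambda$ is *row-finite with no sources*: each set $v\Lambda^n=\{\lambda\in\Lambda^n:r(\lambda)=v\}$ is finite and nonempty.

The coordinate matrices act on the finitely supported functions $\mathbb Z\Lambda^0$ by $A_i^t\delta_v=\sum_{\lambda\in v\Lambda^{e_i}}\delta_{s(\lambda)}$. A *faithful graph trace* is a function $g:\Lambda^0\to(0,\infty)$ with $g(v)=\sum_{\lambda\in v\Lambda^n}g(s(\lambda))$ for all $v$ and $n$.

The infinite paths with range $v$ form the compact space $Z(v)=\varprojlim_n v\Lambda^n$. The connecting maps take initial segments and are surjective. Put $\Lambda^\infty=\bigsqcup_vZ(v)$, and let $Z(\lambda)$ be the set of infinite paths beginning with $\lambda$. The graph is *cofinal* if for every vertex $v$ and every infinite path $\xi=(\xi_n)$ there is an $n$ with $v\Lambda s(\xi_n)\ne\emptyset$.

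A *Cuntz–Krieger family* is a family $(t_\lambda)_{\lambda\in\Lambda}$ in a $C^*$-algebra such that the $t_v$ are mutually orthogonal projections, $t_\mu t_\nu=t_{\mu\nu}$ whenever $s(\mu)=r(\nu)$, and
$$t_\lambda^*t_\lambda=t_{s(\lambda)},\qquad \sum_{\lambda\in v\Lambda^n}t_\lambda t_\lambda^*=t_v .$$
The algebra $C^*(\Lambda)$ is generated by a universal such family $(s_\lambda)$. The gauge action of $z\in\mathbb T^k$ multiplies $s_\lambda$ by $z^{d(\lambda)}$.

The implications (e)⇒(a)⇒(b) are (F1).

**Proof of (b)⇒(c).** Let $\pi$ be the additive map from $\mathbb N\Lambda^0$ to the Murray–von Neumann semigroup of $C^*(\Lambda)$ with $\pi(\delta_v)=[s_v]$. The relations give $\pi\circ A_i^t=\pi$. Suppose that $c=\sum_i(1-A_i^t)(x_i-y_i)$ with $c,x_i,y_i\in\mathbb N\Lambda^0$. Then
$$c+\sum_i(A_i^tx_i+y_i)=\sum_i(x_i+A_i^ty_i).$$
So $\pi(c)+w=w$, where $w=\sum_i\pi(x_i+y_i)$. Stable finiteness forces $\pi(c)=0$. Since every $s_v$ is nonzero, $c=0$. ∎

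**Proof of (c)⇒(d).** This is the usual construction of a state on a preordered group, as in [GH]. Put $H=\sum_i(1-A_i^t)\mathbb Q\Lambda^0$. For $x,y\in\mathbb Q\Lambda^0$ write $x\preceq y$ if $y-x\in\mathbb Q_{\ge0}\Lambda^0+H$. Unique factorisation gives
$$\delta_v\equiv\sum_{\lambda\in v\Lambda^n}\delta_{s(\lambda)}\pmod H.$$
In particular $\delta_{s(\lambda)}\preceq\delta_{r(\lambda)}$.

Let $v,w$ be vertices. The open sets $\{\xi\in Z(w):v\Lambda s(\xi_n)\neq\emptyset\}$ increase with $n$, and they cover $Z(w)$ by cofinality. By compactness one of them equals $Z(w)$. For that $n$,
$$\delta_w\preceq|w\Lambda^n|\,\delta_v. \tag{1}$$

Now fix $v$. By (c), after clearing denominators, $0\preceq q\delta_v$ implies $q\geq0$. Together with (1), this shows that
$$\psi(x)=\inf\{q\in\mathbb Q:x\preceq q\delta_v\}$$
is finite for every $x$. The function $\psi$ is sublinear. The Hahn–Banach theorem, whose proof works over $\mathbb Q$, gives a $\mathbb Q$-linear map $\varphi:\mathbb Q\Lambda^0\to\mathbb R$ with $\varphi\le\psi$.

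If $0\preceq x$, then $\varphi(-x)\le\psi(-x)\le0$. Hence $\varphi$ is order-preserving and vanishes on $H$, so $g(w)=\varphi(\delta_w)$ satisfies the graph trace identity. Also $g(v)\ge-\psi(-\delta_v)\ge1$. Finally, (1) with $v$ and $w$ exchanged gives $g(w)>0$ for all $w$. ∎

The rest of the paper proves (d)⇒(e). Cofinality is not used again.

## 3. Cuntz–Krieger families as fixed points

Let $C$ be a $C^*$-algebra containing mutually orthogonal nonzero projections $(p_v)_{v\in\Lambda^0}$. For $n\in\mathbb N^k$, let $B_n$ be the Banach space of families $a=(a_\lambda)_{\lambda\in\Lambda^n}$ with $a_\lambda\in p_{r(\lambda)}Cp_{s(\lambda)}$ and
$$\|a\|=\sup_v\Big\|\sum_{\lambda\in v\Lambda^n}a_\lambda a_\lambda^*\Big\|^{1/2}<\infty .$$
By unique factorisation, the formula $(ab)_{\mu\nu}=a_\mu b_\nu$ defines an associative product $B_m\times B_n\to B_{m+n}$. It satisfies $\|ab\|\le\|a\|\|b\|$. The space $B_0=\prod_vp_vCp_v$ is a $C^*$-algebra with unit $1=(p_v)$.

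Let $E_n=E_n(C)$ be the closed set of those $a\in B_n$ for which
$$a_\lambda^*a_\lambda=p_{s(\lambda)}\quad(\lambda\in\Lambda^n),\qquad\sum_{\lambda\in v\Lambda^n}a_\lambda a_\lambda^*=p_v\quad(v\in\Lambda^0).$$
These relations force $a_\lambda^*a_\mu=0$ for $\lambda\ne\mu$. The set $E_0$ is the unitary group of $B_0$, and $E_mE_n\subset E_{m+n}$.

For $b\in E_n$, right multiplication $a\mapsto ab$ is an **isometric bijection** $B_m\to B_{m+n}$ that carries $E_m$ onto $E_{m+n}$. Indeed, the relations for $b$ show that it is isometric, and that its inverse is $c\mapsto c/b$, where
$$(c/b)_\mu=\sum_{\nu\in s(\mu)\Lambda^n}c_{\mu\nu}b_\nu^* .$$
Substituting this formula in the relations shows that $c/b\in E_m$ when $c\in E_{m+n}$.

Define the metric space
$$X(C)=\{f=(f_n)_{n\in\mathbb N^k}:f_n\in E_n(C),\ f_0=1\},\qquad\|f-f'\|=\sup_n\|f_n-f_n'\|.$$
We write $f_\lambda$ for the $\lambda$-entry of $f_{d(\lambda)}$. For $m\in\mathbb N^k$ define $T_m:X(C)\to X(C)$ by
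$$(T_mf)_n=f_{n+m}/f_m .$$
Then
$$T_0=\mathrm{id},\qquad T_lT_m=T_{l+m},\qquad\|T_mf-T_mf'\|\le2\|f-f'\|. \tag{2}$$
The second and third assertions follow respectively from
$$(T_lT_mf)_n\,f_{l+m}=(T_lT_mf)_n\,(T_mf)_l\,f_m=f_{n+l+m},$$
$$\big((T_mf)_n-(T_mf')_n\big)f_m=(f_{n+m}-f'_{n+m})+(T_mf')_n(f'_m-f_m).$$
Note that the Lipschitz constant in (2) does not depend on $m$.

A point $f$ is fixed by every $T_m$ exactly when $f_{n+m}=f_nf_m$ for all $n,m$. This says that $(f_\lambda)$ is a Cuntz–Krieger family. We measure the failure to be fixed by
$$\Delta(f)=\max_i\|T_{e_i}f-f\|=\sup_{n,i}\|f_{n+e_i}-f_nf_{e_i}\| .$$

## 4. A fixed point, and an AF subalgebra

Powers $X(C)^I$ always carry the supremum metric.

**Proposition 1.** *Suppose that $\Lambda$ has a faithful graph trace. Then there are a $C^*$-algebra $N$, an AF subalgebra $D\subset N$, and a Cuntz–Krieger family $t$ in $N$ whose vertex projections $p_v=t_v$ are nonzero and lie in $D$, with the following property. For every countable set $I$, the inclusion $X(D)^I\to X(N)^I$ is a weak homotopy equivalence of nonempty path-connected spaces.*

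*Proof.* **Step 1: a family over a $\mathrm{II}_1$ factor.** Let $g$ be the graph trace. The graph trace identity says that the weights $g(s(\lambda))$ on the sets $v\Lambda^n$ are consistent. So there is a measure on $\Lambda^\infty$ giving $Z(\lambda)$ mass $g(s(\lambda))$. The map $\xi\mapsto\lambda\xi$ from $Z(s(\lambda))$ onto $Z(\lambda)$ preserves this measure, since it sends $Z(\nu)$ onto $Z(\lambda\nu)$.

The measure space $\Lambda^\infty\times\mathbb R$ is isomorphic to $\mathbb R$, so it carries an ergodic measure-preserving action of $\mathbb Q$. Apply (F3) to the equivalence relation generated by this action and the maps
$$Z(s(\lambda))\times[0,1]\to Z(\lambda)\times[0,1],\qquad(\xi,y)\mapsto(\lambda\xi,y).$$
These maps give a Cuntz–Krieger family $t$ in a $\mathrm{II}_\infty$ factor, with each $t_v$ finite and nonzero. Write the factor as $\mathcal M\mathbin{\bar\otimes}B(\ell^2)$ with $\mathcal M$ of type $\mathrm{II}_1$. Let $\tau$ be the trace on $M_\infty(\mathcal M)=\bigcup_mM_m(\mathcal M)$ with $\tau(1_{\mathcal M})=1$.

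We can *move* the family. If $w_v$ are partial isometries with $w_v^*w_v=t_v$ and mutually orthogonal ranges, then $(w_{r(\lambda)}t_\lambda w_{s(\lambda)}^*)$ is again a Cuntz–Krieger family. Moving the $t_v$ into disjoint finite diagonal blocks, we may assume that every $t_\lambda$ lies in $M_\infty(\mathcal M)$.

**Step 2: the subalgebras.** Call a unital $C^*$-subalgebra $G\subset\mathcal M$ *good* if the following hold for all projections $p,q\in M_\infty(G)$.

- (G1) If $\tau(p)\le\tau(q)$, then $p$ is equivalent in $M_\infty(G)$ to a subprojection of $q$.
- (G2) In the corner $pM_\infty(G)p$, the exponentials $e^{ih}$ with $h=h^*$ and $\|h\|\le\pi$ are dense in the unitary group.

The factor $\mathcal M$ is good, by comparison of projections and Borel functional calculus.

Every separable unital subalgebra $G_1\subset\mathcal M$ lies in a separable good one, by the standard argument of [Bl2, II.8.5]. Given $G_j$, choose a representative of each of the countably many equivalence classes of projections over $G_j$, and a countable dense set of unitaries in each corresponding corner. Form $G_{j+1}$ by adjoining the matrix entries of partial isometries and logarithms over $\mathcal M$ that witness (G1) and (G2) for these choices. Every projection over $\overline{\bigcup_jG_j}$ is equivalent to one over some $G_j$. Every unitary in the corner of the latter projection is a limit of unitaries in its corners over the $G_l$, $l\geq j$. Hence $\overline{\bigcup_jG_j}$ is good.

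Choose a separable good $N_0$ with all $t_\lambda\in M_\infty(N_0)$. By (G1) and faithfulness of $\tau$, projections over $N_0$ with equal trace are equivalent. Thus $N_0$ has cancellation, and $\tau$ identifies the ordered group $K_0(N_0)$ with a countable subgroup $R\subset\mathbb R$.

By (F5) there are a unital AF algebra $D_0$ and a unital homomorphism $D_0\to N_0$ inducing an order isomorphism on $K_0$. It kills no nonzero projection, so it is injective, and we regard it as an inclusion. The algebra $D_0$ is good: (G1) follows from the order isomorphism, and (G2) holds in any AF algebra.

Every projection over $N_0$ is equivalent to one over $D_0$. Moving the family again, we may assume that every $t_v$ lies in $M_\infty(D_0)$. Let $Q=M_{2^\infty}$, let $\mathcal K$ be the compact operators, and put
$$D=D_0\otimes\mathcal K\otimes Q\ \subset\ N=N_0\otimes\mathcal K\otimes Q.$$
We regard $t$ as a family in $N$ by tensoring with $1_Q$.

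**Step 3: unitary groups of products.** Let $(q_i)_{i\in J}$ be a countable family of nonzero projections in $M_\infty(D_0)$. For $G\in\{D_0,N_0\}$ and $\ell=(\ell_i)\in\mathbb N^J$, form the $C^*$-products
$$P_\ell(G)=\prod_i\big(q_iM_\infty(G)q_i\otimes M_{2^{\ell_i}}\big)\ \subset\ P(G)=\prod_i\big(q_iM_\infty(G)q_i\otimes Q\big).$$
We claim that $U(P(D_0))\to U(P(N_0))$ is a weak homotopy equivalence of path-connected spaces.

By (G2), every unitary matrix over $P_\ell(G)$ is within distance $1$ of an exponential. So all the groups $U(M_m(P_\ell(G)))$ are path-connected, and $K_1(P_\ell(G))=0$. By (G1), the unnormalised traces of the coordinates identify the Murray–von Neumann semigroup of $P_\ell(G)$ with
$$\Big\{(c_i)\in R^J:\ c_i\geq 0,\ \ \sup_i\frac{c_i}{2^{\ell_i}\tau(q_i)}<\infty\Big\}.$$
This is the same for both choices of $G$. Hence $P_\ell(D_0)\to P_\ell(N_0)$ induces isomorphisms on $K_0$ and $K_1$.

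The directed union of the $P_\ell(G)$ is dense in $P(G)$. Approximating maps and homotopies and taking polar parts gives
$$\pi_jU(P(G))=\varinjlim_\ell\pi_jU(P_\ell(G)).$$
In particular $U(P(G))$ is path-connected.

Let $j\geq1$, fix $\ell$, and consider the chain $\ell,\ell+1,\ell+2,\dots$, where we add to every coordinate. Along this chain the algebras are $M_{2^m}(P_\ell(G))$, with connecting maps $u\mapsto u\oplus u$. On $\pi_j$ such a map induces twice the map induced by $u\mapsto u\oplus1$. By (F4), the limit along the chain is therefore naturally $K_{j+1}(P_\ell(G))\otimes\mathbb Z[\frac12]$. So the inclusion $D_0\subset N_0$ induces a bijection on the limit along each such chain. Every index $\ell$ starts such a chain, so it also induces a bijection on the whole direct limit. This proves the claim.

**Step 4: conclusion.** The projections $t_v$ and $\bigoplus_{\lambda\in v\Lambda^n}t_{s(\lambda)}$ have the same trace, so they are equivalent over $D_0$. The entries of row matrices implementing these equivalences form an element $b_n\in E_n(D)$. By Section 3, $u\mapsto ub_n$ is an isometry from $E_0(N)$ onto $E_n(N)$ that carries $E_0(D)$ onto $E_n(D)$.

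Thus the inclusion $X(D)^I\subset X(N)^I$ is isometric to $U(P(D_0))\subset U(P(N_0))$, where $J=I\times(\mathbb N^k\setminus\{0\})\times\Lambda^0$ and $q_{(i,n,v)}=t_v$. Step 3 finishes the proof. ∎

## 5. Almost fixed points over an AF algebra

A space is *weakly contractible* if it is nonempty and every map from a sphere into it extends over the ball.

**Lemma 2.** *Let $S_1,\dots,S_k$ be commuting continuous self-maps of a weakly contractible space $F$. Call a continuous map $h:[0,1]^k\to F$ a* cube *if*
$$h(y)=S_ih(y+e_i)\quad\text{whenever }y_i=0. \tag{3}$$
*Then cubes exist, and any two are homotopic through cubes.*

*Proof.* Suppose that $h$ has been defined, subject to (3), on the faces of dimension less than $j$. Extend it over each $j$-dimensional face $\Phi$ containing $(1,\dots,1)$, using weak contractibility. For $j=0$ this means choosing a point.

Every $j$-dimensional face is uniquely of the form $\Phi-\sum_{i\in\Gamma}e_i$, where $\Phi$ is as above and $\Gamma$ is a set of coordinates that are constant on $\Phi$. Put
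$$h\Big(y-\sum_{i\in\Gamma}e_i\Big)=\Big(\prod_{i\in\Gamma}S_i\Big)h(y)\qquad(y\in\Phi).$$
By (3), this agrees with the values already assigned on the boundary. The extension satisfies (3) because the $S_i$ commute. Induction on $j$ gives a cube.

For the homotopy, run the same induction on the prisms $\Phi\times[0,1]$, with the values on $[0,1]^k\times\{0,1\}$ prescribed. ∎

From now on $L$ and $L'$ denote powers of $2$. A function on $\mathbb Z^k$ is *periodic* if it is invariant under some $L\mathbb Z^k$.

There is a UHF algebra $W\subset B(\ell^2(\mathbb Z^k))$ containing the shifts $U_n:\delta_x\mapsto\delta_{x+n}$ and all periodic multiplication operators. To see this, pass to $L^2(\mathbb R^k/\mathbb Z^k)$ by the Fourier transform. The translations by $L^{-1}\mathbb Z^k$ and the indicator functions of the $L^k$ standard boxes of side $1/L$ generate a copy of $M_{L^k}$. These algebras increase with $L$, and we let $W$ be the closure of their union. The translations span the periodic multiplication operators. The algebra $W$ also contains $C(\mathbb R^k/\mathbb Z^k)$, and hence the $U_n$.

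Fix $D\subset N$ and $t$ as in Proposition 1. From now on $C$ is the AF algebra $D\otimes W$, with the projections $p_v\otimes1$.

**Proposition 3.** *There are points $f^L\in X(C)$ and a function $\omega$, with $\omega(\delta)\to0$ as $\delta\to0$, such that the following holds. Whenever $L\le L'$, there is a path $\gamma:[0,1]\to X(C)$ from $f^L$ to $f^{L'}$ satisfying*
$$\Delta(\gamma(\sigma))\le\omega(1/L),\qquad\|\gamma(\sigma)-\gamma(\sigma')\|\le\omega(|\sigma-\sigma'|)\qquad(\sigma,\sigma'\in[0,1]).$$

*Proof.* We put all scales into one index set, so that continuity on a compact cube gives estimates that are uniform in $L$ and $L'$.

**Step 1: two cubes.** Let
$$I=\{(L,L',x):L\le L',\ x\in L\mathbb Z^k/L'\mathbb Z^k\},$$
and define maps $S_i$ on $X(N)^I$ by
$$(S_i\phi)_{L,L',x}=T_{Le_i}\,\phi_{L,L',x-Le_i}.$$
By (2) these maps commute and are $2$-Lipschitz. They preserve $X(D)^I$, and they fix the point $o$ all of whose coordinates equal $t$.

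They therefore act on the space $F$ of paths in $X(N)^I$ that start at $o$ and end in $X(D)^I$, with the uniform metric. This space is the homotopy fibre of $X(D)^I\to X(N)^I$, so it is weakly contractible by Proposition 1.

Lemma 2 gives a cube $h:[0,1]^k\to F$. Put $h_L(y)=h(y)_{L,L,0}$. This is a path in $X(N)$ from $t$ to a point of $X(D)$, and
$$h_L(y)=T_{Le_i}h_L(y+e_i)\quad\text{whenever }y_i=0. \tag{4}$$
Representing each $x$ in $[0,L')^k$, define
$$h^0(y)_{L,L',x}=h_L(y),\qquad h^1(y)_{L,L',x}=T_x\,h_{L'}\Big(\frac{x+Ly}{L'}\Big).$$
The map $h$ is uniformly continuous jointly in $y$ and the path parameter. Since $L/L'\le1$ and every $T_x$ is $2$-Lipschitz, $h^0$ and $h^1$ are continuous maps into $F$.

Both are cubes. For $h^0$ this is (4). For $h^1$, suppose that $y_i=0$ and write $y'=(x+Ly)/L'$. Then
$$\big(S_ih^1(y+e_i)\big)_{L,L',x}=\begin{cases}T_x\,h_{L'}(y')&\text{if }x_i>0,\\ T_x\,T_{L'e_i}\,h_{L'}(y'+e_i)&\text{if }x_i=0.\end{cases}$$
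In the second case we used that $x-Le_i$ is represented by $x+(L'-L)e_i$. In that case $y_i'=0$, so (4) applies. Thus both expressions equal $h^1(y)_{L,L',x}$.

By Lemma 2 there is a homotopy of cubes $(h^\sigma)_{\sigma\in[0,1]}$ from $h^0$ to $h^1$. Let $\zeta^\sigma(y)\in X(D)^I$ be the endpoint of the path $h^\sigma(y)$. Let $\omega$ be twice a modulus of uniform continuity for $(\sigma,y)\mapsto\zeta^\sigma(y)$.

**Step 2: periodic approximate orbits.** Fix $L\le L'$. Define $z^\sigma:\mathbb Z^k\to X(D)$ by
$$z^\sigma(x+m)=T_m\,\zeta^\sigma(m/L)_{L,L',x}\qquad\big(x\in L\mathbb Z^k,\ m\in\{0,\dots,L\}^k\big).$$
This is well defined: if $m_i=0$, then (3) says that $(x,m)$ and $(x-Le_i,m+Le_i)$ give the same value. The map $z^\sigma$ is $L'\mathbb Z^k$-periodic.

For $m\in\{0,\dots,L-1\}^k$, the points $T_{e_i}z^\sigma(x+m)$ and $z^\sigma(x+m+e_i)$ are the images under $T_{m+e_i}$ of the $(L,L',x)$-coordinates of $\zeta^\sigma(m/L)$ and $\zeta^\sigma((m+e_i)/L)$. So (2) gives, for every $x\in\mathbb Z^k$,
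$$\|T_{e_i}z^\sigma(x)-z^\sigma(x+e_i)\|\le\omega(1/L),\qquad\|z^\sigma(x)-z^{\sigma'}(x)\|\le\omega(|\sigma-\sigma'|). \tag{5}$$

Let $z_L$ be the $L\mathbb Z^k$-periodic map whose value at $m\in\{0,\dots,L-1\}^k$ is the endpoint of $T_mh_L(m/L)$. The definitions of $h^0$ and $h^1$ give $z^0=z_L$ and $z^1=z_{L'}$.

**Step 3: passing to $X(C)$.** A periodic function $\phi:\mathbb Z^k\to D$ is an element of $C=D\otimes W$. Writing $U_n$ for $1\otimes U_n$, we have $\phi\,U_n=U_n\,\phi(\cdot+n)$. For a periodic map $z:\mathbb Z^k\to X(D)$, put
$$\hat z_\lambda=U_{d(\lambda)}\,z(\cdot)_\lambda\in C.$$
The $U_n$ commute with the $p_v\otimes1$, so $\hat z\in X(C)$. Also
$$\|\hat z-\hat z'\|=\max_x\|z(x)-z'(x)\|.$$
Since $\hat z_\mu\hat z_\nu=U_{d(\mu\nu)}\,z(\cdot+d(\nu))_\mu\,z(\cdot)_\nu$, we obtain
$$\Delta(\hat z)=\sup_{n,i,x}\|z(x)_{n+e_i}-z(x+e_i)_n\,z(x)_{e_i}\|=\max_{i,x}\|T_{e_i}z(x)-z(x+e_i)\|.$$
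By (5), the points $f^L=\widehat{z_L}$ and the paths $\gamma(\sigma)=\widehat{z^\sigma}$ have the required properties. ∎

## 6. Averaging, and the embedding

Conjugation by $E_0$ is isometric on each $B_n$. So
$$\rho(f,f')=\inf_{u\in E_0}\max_i\|u^*f'_{e_i}u-f_{e_i}\|$$
is a pseudometric on $X(C)$.

**Lemma 4.** *For every $\eta>0$ there is an $\varepsilon>0$ with the following property. If $f,f'\in X(C)$ satisfy $\|f-f'\|\le\frac12$ and $\Delta(f),\Delta(f')\le\varepsilon$, then $\rho(f,f')\le\eta$.*

*Proof.* Let $e$ be one of $e_1,\dots,e_k$, and write $|n|=n_1+\dots+n_k$. Telescoping with (2) gives $\|T_nf-f\|\le2|n|\varepsilon$. Hence $\|f_{n+e}-f_ef_n\|\le2|n|\varepsilon$, and likewise for $f'$.

The unitaries $u_n=f'_n/f_n\in E_0$ satisfy $\|u_n-1\|\le\frac12$. Multiplying on the right by $f_n$, we find
$$\begin{aligned}\|f'_eu_n-u_{n+e}f_e\|&=\|f'_ef'_n-u_{n+e}f_ef_n\|\\&\le\|f'_ef'_n-f'_{n+e}\|+\|f_{n+e}-f_ef_n\|\le4|n|\varepsilon .\end{aligned}$$
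Let $a\in B_0$ be the average of the $u_n$ over $n\in\{0,\dots,K-1\}^k$. Then $\|a\|\le1$ and $\|a-1\|\le\frac12$. The average of the $u_{n+e}$ is within $2/K$ of $a$, so
$$\|f'_ea-af_e\|\le4kK\varepsilon+2/K. \tag{6}$$

It remains to replace $a$ by its unitary polar part $u=a(a^*a)^{-1/2}$. The formula
$$\theta(b)_v=\sum_{\lambda\in v\Lambda^e}f_\lambda b_{s(\lambda)}f_\lambda^*$$
defines a unital $*$-endomorphism of $B_0$ with $f_eb=\theta(b)f_e$. Therefore
$$\|f'_eb-bf_e\|=\|u_e\theta(b)-b\|\qquad(b\in B_0). \tag{7}$$
The polar part of $u_e\theta(a)$ is $u_e\theta(u)$. The map $b\mapsto b(b^*b)^{-1/2}$ is uniformly continuous on $\{b:\frac14\le b^*b\le1\}$, by polynomial approximation, and this set contains both $a$ and $u_e\theta(a)$.

Choose $K$ large and then $\varepsilon$ small. By (6) and (7), $u_e\theta(a)$ is then so close to $a$ that $\|u_e\theta(u)-u\|\le\eta$. By (7) again, $\|f'_eu-uf_e\|\le\eta$. The unitary $u$ does not depend on $e$, so $\rho(f,f')\le\eta$. ∎

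**Proof of (d)⇒(e).** Take $f^L$ and $\omega$ from Proposition 3, and fix a positive integer $\kappa$ with $\omega(1/\kappa)\le\frac12$. For $L\le L'$, divide the path from $f^L$ to $f^{L'}$ into $\kappa$ equal parameter steps. Given $\eta>0$, Lemma 4 applies to each step once $L$ is large, and gives
$$\rho(f^L,f^{L'})\le\kappa\eta\quad\text{for all }L'\geq L.$$
So $(f^L)$ is Cauchy for $\rho$.

Choose $L_1<L_2<\cdots$ with $\rho(f^{L_j},f^{L_{j+1}})<2^{-j}$. Inductively choose $w_j\in E_0$ such that
$$\|w_{j+1}^*f^{L_{j+1}}_{e_i}w_{j+1}-w_j^*f^{L_j}_{e_i}w_j\|<2^{-j}\qquad(1\le i\le k).$$
The limits $a_i=\lim_jw_j^*f^{L_j}_{e_i}w_j$ lie in $E_{e_i}(C)$. They commute, because $\Delta(f^L)\to0$ and every $f\in X(C)$ satisfies
$$\|f_{e_i}f_{e_l}-f_{e_l}f_{e_i}\|\le2\Delta(f).$$
Hence $f_n=a_1^{n_1}\cdots a_k^{n_k}$ defines a point of $X(C)$ with $f_mf_n=f_{m+n}$. That is, $(f_\lambda)$ is a Cuntz–Krieger family in the AF algebra $C$, with nonzero vertex projections.

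Finally, $s_\lambda\mapsto f_\lambda\otimes U_{d(\lambda)}$ defines a homomorphism
$$C^*(\Lambda)\to C\otimes C^*(U_n:n\in\mathbb Z^k)\cong C\otimes C(\mathbb T^k).$$
It kills no vertex projection, and it intertwines the gauge action with translation on $\mathbb T^k$. By (F2) it is injective. Its range lies in the AF algebra $C\otimes W$. This completes the proof of the Theorem. ∎
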